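\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Statement}{Statement}
\newtheorem{Corollary}{Corollary}
\newenvironment{Note}{\par\medskip\noindent{\bf Note. }}{\par\medskip}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Wo}{\overset{\circ}{W_2^1}}
\newcommand{\set}[2]{\bigl\{#1\,\big|\,#2\bigr\}}

\title{Criteria for compactness and Schatten class membership of the resolvent for Sturm--Liouville operators with complex distributional potential, without sectoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

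\maketitle

\begin{abstract}
We study the Sturm--Liouville operator on the half-line with a complex potential $q=s'$, $s\in L_{2,loc}(\RR_+)$. Tumanov's necessary condition for compactness of the resolvent is shown to be sufficient whenever the domain of the closed minimal operator lies in $W_2^1$. This covers, for example, all potentials with $\re q\ge0$ and arbitrary imaginary part. For a wide explicit class of potentials we also obtain two-sided estimates of the singular numbers of the resolvent and a Schatten class criterion in terms of $s$.
\end{abstract}
\frenchspacing

\section{Main results}

Consider on $\RR_+=[0,+\infty)$ the differential expression
$$
l(y)=-y''+qy.
$$
For real $q$ bounded below, Molchanov \cite{Molchanov} proved that the resolvent is compact exactly when the integrals of $q$ over segments of any fixed length tend to infinity. The lower bound on $q$ was relaxed by Brinck \cite{Brinck}, Ismagilov \cite{Ismagilov} and Zelenko \cite{Zelenko}, and measure potentials were treated in \cite{AKM,MM}.

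Lidskii \cite{Lidskii} extended the criterion to complex potentials with values in the first or fourth quadrant. Tumanov \cite{Tum24} extended it to sectors of opening less than $\pi$ separated from the negative half-axis. He also constructed a purely imaginary $q$ with $|q|\to+\infty$ for which the resolvent is not compact. So once the values of $q$ spread over a half-plane, the size of $|q|$ no longer decides the question. For potentials with a still larger range, sufficient conditions are known under smoothness assumptions \cite{Ishkin,Tum24}.

Our starting point is Tumanov's paper \cite{Tum25}, which deals with distributions $q=s'$, where $s\in L_{2,loc}(\RR_+)$ is complex-valued. For a segment $I\subset\RR_+$ put
\begin{equation}
\label{eqomega}
\omega(I)=\int\limits_I\int\limits_I|s(\xi)-s(\eta)|^2\,d\xi d\eta=2|I|\min_{c\in\CC}\int\limits_I|s(\xi)-c|^2\,d\xi.
\end{equation}
By \cite[Th.~1]{Tum25}, the condition
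\begin{equation}
\label{eqT}
\forall a>0\quad\lim_{x\to+\infty}\omega([x,x+a])=+\infty
\end{equation}
is necessary for compactness of the resolvent. By \cite[Th.~2]{Tum25}, it is sufficient if there are $a>0$ and functions $f,g$ with uniformly bounded $L_2$-norms on unit segments such that
\begin{equation}
\label{eqsector}
\arg\bigl(s(x)+f(x)-s(\xi)-g(\xi)\bigr)\in[\alpha,\beta]\quad\mbox{for }0\le x-\xi\le a,
\end{equation}
where $0\le\beta-\alpha<\pi$ and $|\alpha|,|\beta|<\pi$. Condition \eqref{eqsector} forces the operator to be strictly sectorial, that is, to have its numerical range in a sector of opening less than $\pi$.

We show that neither \eqref{eqsector} nor sectoriality is needed: an a priori bound on $y'$ is enough. In particular, \eqref{eqT} is a criterion whenever $\re q\ge0$. As far as we know, no criterion in terms of the potential was available even for continuous purely imaginary $q$ of variable sign. We then make the criterion quantitative.
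\bigskip

We use the regularization of Savchuk and Shkalikov \cite{SavchShkal} and the notation of \cite{Tum25}. Put
$$
y^{[1]}=y'-sy,\qquad l(y)=-(y^{[1]})'-sy^{[1]}-s^2y=-(y^{[1]})'-sy'.
$$
Adding a constant to $s$ does not change $l$. The maximal operator $L_M$ and the minimal operator $L_0$ act in $L_2(\RR_+)$ by the expression $l$ on the domains
\begin{align*}
\mathscr{D}&=\set{y\in L_2(\RR_+)}{y,y^{[1]}\in AC_{loc}(\RR_+),\ l(y)\in L_2(\RR_+)},\\
\mathscr{D}_0&=\set{y\in\mathscr{D}}{y(0)=y^{[1]}(0)=0,\ \supp y\mbox{ is compact}}.
\end{align*}
The operators built from $\overline s$ are $\overline L_M$ and $\overline L_0$. A tilde denotes closure. The norms in $L_2(\RR_+)$ and $L_2(I)$ are $\|\cdot\|$ and $\|\cdot\|_I$. The space $\Wo(I)$ consists of the functions of $W_2^1(I)$ vanishing at both ends of $I$, extended by zero. For such functions we write
$$
\mathfrak{l}[y]=\|y'\|^2-\int s\,d|y|^2.
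$$
We take the following standard facts from \cite[Statement 1]{Tum25}.

\begin{Statement}
\label{stbasic}
The operator $L_0$ is densely defined and closable, $L_0^*=\overline L_M$, and $\ker\widetilde{L_0}=\{0\}$.
\end{Statement}

In particular, $L_M=(\overline L_0)^*$ is closed and $\widetilde{L_0}\subset L_M$.

The first theorem gives the exact meaning of \eqref{eqT} for an arbitrary potential.

\begin{Theorem}
\label{thcomp}
Let $s\in L_{2,loc}(\RR_+)$. Condition \eqref{eqT} holds if and only if the set
$$
\mathscr{Y}_1=\set{y\in\mathscr{D}_0}{\|L_0y\|+\|y'\|+\|y\|\le1}
$$
is precompact in $L_2(\RR_+)$. Consequently, if for some $C>0$
\begin{equation}
\label{eqH1}
\|y'\|\le C\bigl(\|L_0y\|+\|y\|\bigr),\quad y\in\mathscr{D}_0,
\end{equation}
then $L_0$ has extensions with compact resolvents if and only if \eqref{eqT} holds.
\end{Theorem}

By the closed graph theorem, \eqref{eqH1} means that $\mathscr{D}(\widetilde{L_0})\subset W_2^1(\RR_+)$. The necessity part is essentially \cite[Th.~1]{Tum25}. The new part is sufficiency.

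For the quantitative version we introduce the functions
\begin{gather*}
r(x)=\max\set{h\in(0,1]}{\omega([x,x+h])\le1},\\
\mathscr{N}(\lambda)=\sqrt\lambda\,\mes\set{x\in\RR_+}{r(x)\ge\lambda^{-1/2}},\quad\lambda>0.
\end{gather*}
Condition \eqref{eqT} says that $r(x)\to0$ (lemma \ref{lmr} of the Appendix). For a large constant potential, $r^{-2}=|q|/\sqrt6$. We also need the multiplicative form of \eqref{eqH1}: for some $K\ge1$
\begin{equation}
\label{eqLandau}
\|y'\|^2\le K\|y\|\bigl(\|L_0y\|+\|y\|\bigr),\quad y\in\mathscr{D}_0.
\end{equation}

\begin{Theorem}
\label{thsing}
There is an absolute constant $c>0$ with the following property. Let $L$ be an extension of $L_0$ with compact resolvent $R=(L-z)^{-1}$, and let $\nu(\lambda)$ be the number of singular numbers of $R$ that are not less than $1/\lambda$. Then for $\lambda\ge1+2|z|$:
\begin{itemize}
\item for every $s\in L_{2,loc}(\RR_+)$, $\ \nu(\lambda)\ge\mathscr{N}(c\lambda)$;
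\item if \eqref{eqLandau} holds, $\ \nu(\lambda)\le\mathscr{N}(512K\lambda)+2$.
\end{itemize}
For $p>1/2$ the condition
\begin{equation}
\label{eqSp}
\int\limits_0^{+\infty}r(x)^{2p-1}\,dx<+\infty
\end{equation}
is necessary for $L_0$ to have an extension with resolvent in the Schatten class $\mathfrak{S}_p$. Under \eqref{eqLandau} it is also sufficient, and then all resolvents of extensions of $L_0$ lie in $\mathfrak{S}_p$.
\end{Theorem}

Estimates of this form, in terms of a local length scale attached to the potential, go back to Otelbaev; for non-self-adjoint operators with function potentials see \cite{Otelbaev}. Fulsche and Nursultanov \cite{FN} proved them for real measures whose negative part is uniformly bounded on unit segments. Their length scale is defined by the mass of the positive part. Ours is defined by $\omega$, so it makes sense for distributions and takes cancellations into account.

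The next theorem is our main explicit criterion.

\begin{Theorem}
\label{thmain}
Suppose there are $k<1$, $a>0$ and $b,T\ge0$ such that for each segment $I\subset\RR_+$ of length $a$ one can choose $t=t_I\in[-T,T]$ with
\begin{equation}
\label{eqmain}
\int\limits_I(\re s+t\im s)\,d|y|^2\le k\|y'\|^2+b\|y\|^2,\quad y\in\Wo(I).
\end{equation}
Then \eqref{eqLandau} holds. Hence $L_0$ has extensions with compact resolvents if and only if \eqref{eqT} holds. For $p>1/2$ it has extensions with resolvents in $\mathfrak{S}_p$ if and only if \eqref{eqSp} holds.
\end{Theorem}

Only one real linear combination of $\re s$ and $\im s$ is restricted, and only from one side. The combination may change from segment to segment.

\begin{Corollary}
\label{corcases}
Theorem \ref{thmain} applies in each of the following cases.
\begin{itemize}
\item[(a)] For some $\varepsilon>0$ the form $\mathfrak l$ built from $(1+\varepsilon)\re s$ is semi-bounded, and $\im s$ is arbitrary. This includes all potentials with $\re q\ge0$.
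\item[(b)] $s=\zeta s_0$, where $\zeta\in\CC\setminus\RR$ and $s_0\in L_{2,loc}(\RR_+)$ is an arbitrary real function.
\item[(c)] On each segment $I$ of length $a$, for some $t\in[-T,T]$,
$$
\re s+t\im s=S+\sigma+k_0\Bigl(\gamma+\int\gamma^2\,dx\Bigr),
$$
where $S$ is non-decreasing, $\sigma,\gamma\in L_2(I)$ are real and $\|\sigma\|_I\le C$. The constants $T$, $C$ and $k_0\in[0,1)$ do not depend on $I$.
\item[(d)] Condition \eqref{eqsector} holds.
\end{itemize}
\end{Corollary}

Thus the compactness criterion of \cite[Th.~2]{Tum25} is a special case, and the estimates of theorem \ref{thsing} hold in that class too. For real locally integrable potentials, extensions of Ismagilov's criterion were found by Zelenko \cite{Zelenko}. We claim no priority for the compactness statement in that special case.

We derive theorem \ref{thmain} from a more general statement, in which segments of fixed length are replaced by segments of length comparable to $r(x)$.

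\begin{Theorem}
\label{thlocal}
Let $\kappa,\ell\in(0,1]$, and put
$$
\Delta(x)=\set{\xi\in\RR_+}{|\xi-x|\le\min\bigl(\ell,\,45\,r(x)/\kappa\bigr)}.
$$
If $|\mathfrak{l}[y]|\ge\kappa\|y'\|^2$ for all $x\ge0$ and all $y\in\Wo(\Delta(x))$, then \eqref{eqLandau} holds with $K=480/(\kappa\ell)^2$.
\end{Theorem}

For example, it is enough that on each $\Delta(x)$ the values of $q\in L_{1,loc}(\RR_+)$ lie in a half-plane $\re(e^{-i\theta}z)\ge0$, with $\theta=\theta(x)$ and $\cos\theta\ge\kappa$. No smoothness is required. The smooth non-sectorial potentials of \cite{Tum24} also satisfy \eqref{eqLandau}; see statement \ref{stsmooth}.

One may ask whether the restrictions $k<1$ and $T<+\infty$ can be dropped. One may also ask whether \eqref{eqT} can be replaced by Ismagilov's condition
\begin{equation}
\label{eqIsm}
\forall a,A>0\quad\lim_{x\to+\infty}\mes\set{(\xi,\eta)\in[x,x+a]^2}{|s(\xi)-s(\eta)|<A}=0,
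\end{equation}
as it can under \eqref{eqsector} by \cite[Th.~3]{Tum25}. None of this is possible.

\begin{Theorem}
\label{thexamples}
There are $s_1,s_2,s_3\in L_{2,loc}(\RR_+)$ satisfying \eqref{eqT} such that:
\begin{itemize}
\item $s_1$ satisfies \eqref{eqmain} with $k=1$ and $b=t=0$, but $L_0$ has no extension with compact resolvent;
\item $s_2$ satisfies \eqref{eqmain} with $k=b=0$ and unbounded $t_I$, but $L_0$ has no extension with compact resolvent;
\item $s_3$ is purely imaginary and $L_0$ has extensions with compact resolvents, but \eqref{eqIsm} fails.
\end{itemize}
\end{Theorem}

The phenomenon in the first item is known from \cite{Zelenko} and \cite[Th.~5]{Tum25}; we give a short explicit example. It shows that \eqref{eqT} cannot be a criterion for all potentials, and we do not offer a criterion when \eqref{eqH1} fails.

All the sufficiency results rest on one inequality, valid for every complex potential.

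\begin{Lemma}
\label{lmkey}
Let $I$ be a segment of length $h$, let $y,y^{[1]}\in AC(I)$ and $l(y)\in L_2(I)$. If $\omega(I)\ge1$, or if $y$ has a zero in $I$, then
\begin{equation}
\label{eqkey}
\|y\|_I\le4\bigl(h\|y'\|_I+h^2\|l(y)\|_I\bigr).
\end{equation}
\end{Lemma}

Its proof uses the Riccati substitution. For semi-bounded operators this substitution was used in the same circle of questions by Zelenko \cite{Zelenko,Zel23} and in \cite[Lemma 1]{Tum25}. We apply it to the inhomogeneous equation with complex coefficients, on segments where $y$ is nearly constant.

Section \ref{secloc} contains the local estimates, including lemma \ref{lmkey}. Theorems \ref{thcomp} and \ref{thsing} are proved in section \ref{seccrit}. Theorems \ref{thlocal} and \ref{thmain} and corollary \ref{corcases} are proved in section \ref{secder}. Section \ref{secex} contains the examples, and section \ref{secapp} (Appendix) contains two elementary lemmas.

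\section{Local estimates}
\label{secloc}

{\noindent\bf Proof of lemma \ref{lmkey}.}
Let $I=[x_0,x_0+h]$ and $f=l(y)$. Note that $y'=y^{[1]}+sy\in L_2(I)$. Put
$$
A=h^{1/2}\|y'\|_I,\quad B=h^{3/2}\|f\|_I,\quad m=\min_I|y|.
$$
Since $\max_I|y|\le m+A$, it is enough to prove that $m\le3(A+B)$.

Suppose that $m>3(A+B)$. Then $y$ has no zeros in $I$, so $\omega(I)\ge1$ by hypothesis. Put $\gamma=y'/y\in L_2(I)$ and $w=y^{[1]}/y=\gamma-s$. The function $w$ is absolutely continuous, and
$$
w'=\frac{-f-sy'}{y}-w\gamma=-\frac fy-\gamma^2.
$$
Therefore
$$
s(x)+w(x_0)=\gamma(x)+\int\limits_{x_0}^x\Bigl(\gamma^2+\frac fy\Bigr)\,d\xi,
$$
and so
$$
h^{1/2}\|s+w(x_0)\|_I\le\frac Am+\frac{A^2}{m^2}+\frac Bm<\frac13+\frac19=\frac49.
$$
By \eqref{eqomega}, $\omega(I)\le2(4/9)^2<1$, a contradiction.\qquad$\Box$
\bigskip

In the opposite direction, we construct test functions on segments where $\omega$ is small.

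\begin{Lemma}
\label{lmtest}
Suppose that on a segment $J\subset\RR_+$ of length $h$ the equation $l(u)=0$ has a solution with $|u-1|\le1/8$. Then there is $y\in\mathscr{D}_0$ with $\supp y\subset J$, $\|y\|=1$ and
$$
\|L_0y\|\le280h^{-2},\qquad\|y'\|\le28\bigl(3h^{-1}+h^{-1/2}\|u'\|_J\bigr).
$$
\end{Lemma}

{\noindent\bf Proof.}
We have $|u^{-2}-1|\le(8/7)^2-1<1/3$. Let $g_1$ and $g_2$ be the symmetric tent functions of height $1$ on the left and right halves of $J=[x_0,x_0+h]$. Put
$$
\beta=\int\limits_Ju^{-2}g_1\,dx\Big/\int\limits_Ju^{-2}g_2\,dx,\quad g=g_1-\beta g_2,\quad w(x)=\int\limits_{x_0}^xu^{-2}g\,d\xi,\quad y=uw.
$$
Then $|\beta|\le2$ and $|w|\le h$, and both $w$ and $g$ vanish at the ends of $J$. Direct computation gives
$$
y'=u'w+g/u,\qquad y^{[1]}=u^{[1]}w+g/u,\qquad l(y)=-g'/u.
$$
Hence $y$, extended by zero, belongs to $\mathscr{D}_0$. Since $|g|\le2$ and $|g'|\le8/h$,
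$$
\|L_0y\|\le10h^{-1/2},\qquad\|y'\|\le h\|u'\|_J+3h^{1/2}.
$$
On the second quarter of $J$ we have $\re w\ge\frac23\cdot\frac h8$, so $|y|\ge h/14$ there. Thus $\|y\|\ge h^{3/2}/28$, and it remains to normalize $y$.\qquad$\Box$

\begin{Lemma}
\label{lmsmall}
There is an absolute constant $C_0\ge1$ such that every segment $I\subset\RR_+$ with $|I|=h$ and $\omega(I)\le1$ supports a function $y\in\mathscr{D}_0$ with
$$
\|y\|=1,\qquad\|y'\|\le C_0h^{-1},\qquad\|L_0y\|\le C_0h^{-2}.
$$
\end{Lemma}

{\noindent\bf Proof.}
By \eqref{eqomega} there is a constant $c$ such that $\sigma=s-c$ satisfies $\|\sigma\|_I^2\le1/(2h)$. Divide $I$ into eight segments of length $\eta=h/8$. On one of them, $J=[x_0,x_0+\eta]$, we have $\eta\|\sigma\|_J^2\le1/128$. Hence
$$
\eta\int\limits_J|\sigma|^2\,dx\le\frac1{100},\qquad\int\limits_J|\sigma|\,dx\le\frac1{10}.
$$
On $J$ solve the Cauchy problem
$$
u'=\sigma u+v,\quad v'=-\sigma^2u-\sigma v,\qquad u(x_0)=1,\quad v(x_0)=0.
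$$
Then $l(u)=0$. Put $U=\max_J|u|$ and $V=\eta\max_J|v|$. The second equation gives $V\le U/100+V/10$, that is, $V\le U/90$. The first gives $|u-1|\le U/10+V\le U/9$. Thus $U\le9/8$ and $|u-1|\le1/8$. Also $\eta^{1/2}\|u'\|_J\le U/10+V\le1/8$. Lemma \ref{lmtest} applied to $J$ gives the claim with $C_0=64\cdot280$.\qquad$\Box$

\section{Criteria for compactness and estimates of singular numbers}
\label{seccrit}

{\noindent\bf Proof of theorem \ref{thcomp}.}
Let \eqref{eqT} hold and let $h>0$. Choose $X$ so that $\omega([x,x+h])\ge1$ for all $x\ge X$, and divide $[X,+\infty)$ into segments of length $h$. Lemma \ref{lmkey} and Minkowski's inequality give
$$
\|y\|_{[X,+\infty)}\le4\bigl(h\|y'\|+h^2\|L_0y\|\bigr)\le4(h+h^2),\quad y\in\mathscr{Y}_1.
$$
The restrictions of $\mathscr{Y}_1$ to $[0,X]$ are bounded in $W_2^1[0,X]$, hence precompact in $L_2[0,X]$. Since $h$ is arbitrary, $\mathscr{Y}_1$ is precompact.

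Let \eqref{eqT} fail. By lemma \ref{lmr} there are infinitely many disjoint segments of equal length with $\omega\le1$. Lemma \ref{lmsmall} gives an orthonormal sequence, a fixed multiple of which lies in $\mathscr{Y}_1$. So $\mathscr{Y}_1$ is not precompact.

The set $\mathscr{Y}$ of lemma \ref{lmext} contains $\mathscr{Y}_1$, and under \eqref{eqH1} it is contained in $(1+C)\mathscr{Y}_1$. The last assertion now follows from that lemma.\qquad$\Box$
\bigskip

{\noindent\bf Proof of theorem \ref{thsing}.}
Since $R$ is compact, the sets $\mathscr{Y}_1\subset\mathscr{Y}$ are precompact. Hence $r(x)\to0$, and $\mathscr{N}$ is finite. It is also non-decreasing and vanishes for $\lambda<1$. By the minimax principle, $\nu(\lambda)$ is the largest dimension of a subspace $F\subset\mathscr{D}(L)$ on which
\begin{equation}
\label{eqminimax}
\|(L-z)y\|\le\lambda\|y\|.
\end{equation}

We begin with the lower bound. Put $\mu=\lambda/(2C_0)$ and $c=1/(8C_0)$. If $\mu<1$, then $\mathscr{N}(c\lambda)=0$. Otherwise put $h=\mu^{-1/2}$. In the bounded set $E=\{x\mid r(x)\ge h\}$ choose a maximal family of points $x_1,\ldots,x_N$ at mutual distances at least $h$. The intervals $(x_j-h,x_j+h)$ cover $E$, so
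$$
N\ge\frac{\mes E}{2h}\ge\mathscr{N}(\mu/4)=\mathscr{N}(c\lambda).
$$
The segments $[x_j,x_j+h]$ do not overlap, and $\omega\le1$ on each of them. Let $y_j$ be the corresponding functions from lemma \ref{lmsmall}. They are pairwise orthogonal, and so are the functions $L_0y_j$. Hence on their span $\|L_0y\|\le C_0\mu\|y\|=\lambda\|y\|/2$. Since $|z|\le\lambda/2$, this implies \eqref{eqminimax}, and $\nu(\lambda)\ge N$.

Now assume \eqref{eqLandau}. A sequence in $\mathscr{D}_0$ that converges in the graph norm is then a Cauchy sequence in $W_2^1(\RR_+)$, so \eqref{eqLandau} extends to $\mathscr{D}(\widetilde{L_0})$. Take $F$ of dimension $\nu(\lambda)$ satisfying \eqref{eqminimax}, and put $F_0=F\cap\mathscr{D}(\widetilde{L_0})$. By lemma \ref{lmext}, $\dim F_0\ge\nu(\lambda)-2$. For $y\in F_0$,
$$
\|l(y)\|+\|y\|\le2\lambda\|y\|,\qquad\|y'\|\le\sqrt{2K\lambda}\,\|y\|.
$$
Put $h=(2K\lambda)^{-1/2}/8$ and $I_j=[jh,(j+1)h]$, $j\ge0$. Let $m$ be the number of those $I_j$ for which $\omega(I_j)<1$. By lemma \ref{lmr}, $r\ge h/2$ on the left half of each of them. Hence
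$$
m\le\frac2h\mes\{x\mid r(x)\ge h/2\}=\mathscr{N}(4/h^2)=\mathscr{N}(512K\lambda).
$$
If $\dim F_0>m$, some non-zero $y\in F_0$ vanishes at the left ends of all these $m$ segments. Then \eqref{eqkey} holds on every $I_j$, and summation gives
$$
\|y\|\le4\bigl(h\|y'\|+h^2\|l(y)\|\bigr)\le4\Bigl(\frac18+\frac1{64}\Bigr)\|y\|<\|y\|.
$$
This is impossible, so $\nu(\lambda)\le m+2$.

Finally, for $p>1/2$ Fubini's theorem gives
$$
\|R\|_{\mathfrak{S}_p}^p=p\int\limits_0^{+\infty}\frac{\nu(\lambda)}{\lambda^{p+1}}\,d\lambda,\qquad
\int\limits_0^{+\infty}\frac{\mathscr{N}(\lambda)}{\lambda^{p+1}}\,d\lambda=\frac2{2p-1}\int\limits_0^{+\infty}r(x)^{2p-1}\,dx.
$$
Both $\nu$ and $\mathscr{N}$ are locally bounded and vanish near $0$. So the lower bound shows that $R\in\mathfrak{S}_p$ implies \eqref{eqSp}.

Conversely, let \eqref{eqLandau} and \eqref{eqSp} hold. By lemma \ref{lmr}, \eqref{eqT} holds. Since \eqref{eqLandau} implies \eqref{eqH1}, theorem \ref{thcomp} and lemma \ref{lmext} show that extensions with resolvents exist and that all these resolvents are compact. By the upper bound they lie in $\mathfrak{S}_p$.\qquad$\Box$

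\section{Localization and the estimate of the derivative}
\label{secder}

The next proof combines the localization method of Ismagilov \cite{Ismagilov} with a weighted inequality of Fefferman--Phong type (cf. \cite{Fefferman}), which we obtain from lemma \ref{lmkey}.
\bigskip

{\noindent\bf Proof of theorem \ref{thlocal}.}
Put
$$
M=45/\kappa,\qquad\rho_0(x)=\min(\ell,Mr(x)),\qquad\rho(x)=\sup_{\xi\ge0}\bigl(\rho_0(\xi)-|x-\xi|\bigr).
$$
Then $0<\rho_0\le\rho\le\ell$, and $\rho$ is Lipschitz with constant $1$. The function $\tau(x)=2\int_0^xd\xi/\rho(\xi)$ is an increasing $C^1$ bijection of $\RR_+$. For $j=0,1,\ldots$ define
$$
\chi_j(x)=\cos\frac{\pi(\tau(x)-j)}2\quad\mbox{if }|\tau(x)-j|\le1,\qquad\chi_j(x)=0\quad\mbox{otherwise}.
$$
Then $\sum\chi_j^2=1$, and $\sum(\chi_j')^2=\pi^2/\rho^2$ almost everywhere.

Let $x_j=\tau^{-1}(j)$. For $x\in\supp\chi_j$,
$$
\frac12\ge\Bigl|\int\limits_{x_j}^x\frac{d\xi}{\rho(\xi)}\Bigr|\ge\ln\Bigl(1+\frac{|x-x_j|}{\rho(x_j)}\Bigr),
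$$
whence $|x-x_j|<\frac23\rho(x_j)$. Choose $\xi_j$ with $\rho_0(\xi_j)-|x_j-\xi_j|\ge\frac23\rho(x_j)$. Then $\supp\chi_j\subset\Delta(\xi_j)$.

Fix $y\in\mathscr{D}_0$, and put $f=L_0y$ and $v_j=\chi_jy\in\Wo(\Delta(\xi_j))$. Integration by parts gives
$$
(f,\chi_j^2y)=\int y'\,(\chi_j^2\overline y)'\,dx-\int s\,d|v_j|^2,
$$
and therefore
$$
\mathfrak{l}[v_j]=(f,\chi_j^2y)+\|\chi_j'y\|^2-2i\im(v_j',\chi_j'y).
$$
Use the hypothesis $\kappa\|v_j'\|^2\le|\mathfrak{l}[v_j]|$ and the inequality $2\|v_j'\|\|\chi_j'y\|\le\frac\kappa2\|v_j'\|^2+\frac2\kappa\|\chi_j'y\|^2$. This gives
$$
\|v_j'\|^2\le\frac2\kappa\int\chi_j^2|f||y|\,dx+\frac6{\kappa^2}\|\chi_j'y\|^2.
$$
Since $\sum\|v_j'\|^2=\|y'\|^2+\pi^2\|y/\rho\|^2$ and $6\pi^2<60$, summation over $j$ yields
\begin{equation}
\label{eqIMS}
\|y'\|^2\le\frac2\kappa\|f\|\|y\|+\frac{60}{\kappa^2}\|y/\rho\|^2.
\end{equation}

It remains to absorb the last term. Put
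$$
a_0=0,\qquad h_n=\min\bigl(\ell/M,\,r(a_n)\bigr),\qquad a_{n+1}=a_n+h_n,\qquad I_n=[a_n,a_{n+1}].
$$
By lemma \ref{lmr}, $a_n\to+\infty$. On $I_n$ we have $\rho\ge\rho_0(a_n)-h_n=(M-1)h_n$. There are two cases.
\begin{itemize}
\item If $h_n=\ell/M$, then $\rho\ge\ell/2$ on $I_n$.
\item Otherwise $h_n=r(a_n)<1$, so $\omega(I_n)=1$. Multiply \eqref{eqkey} by $\|y\|_{I_n}$ and use $4h_n\|y'\|_{I_n}\|y\|_{I_n}\le\frac12\|y\|_{I_n}^2+8h_n^2\|y'\|_{I_n}^2$. We obtain
$$
h_n^{-2}\|y\|_{I_n}^2\le16\|y'\|_{I_n}^2+8\|f\|_{I_n}\|y\|_{I_n}.
$$
\end{itemize}
Summing over $n$ and using $M-1\ge44/\kappa$, we get
$$
\|y/\rho\|^2\le\frac{\kappa^2}{44^2}\bigl(16\|y'\|^2+8\|f\|\|y\|\bigr)+\frac4{\ell^2}\|y\|^2.
$$
Since $60\cdot16<44^2/2$, substitution into \eqref{eqIMS} gives
$$
\frac12\|y'\|^2\le\Bigl(\frac2\kappa+\frac14\Bigr)\|f\|\|y\|+\frac{240}{\kappa^2\ell^2}\|y\|^2,
$$
which implies \eqref{eqLandau} with $K=480/(\kappa\ell)^2$.\qquad$\Box$
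\bigskip

{\noindent\bf Proof of theorem \ref{thmain}.}
We may assume $k\ge0$. Choose $\ell\in(0,1]$ with $2\ell\le a$ and $4b\ell^2\le(1-k)/2$. Suppose $y\in\Wo(\Delta)$, where $|\Delta|\le2\ell$. Then $\|y\|\le2\ell\|y'\|$, and $\Delta$ lies in a segment $I$ of length $a$. With $t=t_I$,
\begin{align*}
\sqrt{1+T^2}\,|\mathfrak{l}[y]|&\ge\re\bigl((1-it)\mathfrak{l}[y]\bigr)\\
&=\|y'\|^2-\int\limits_I(\re s+t\im s)\,d|y|^2\ge\frac{1-k}2\|y'\|^2.
\end{align*}
So theorem \ref{thlocal} applies with $\kappa=(1-k)/(2\sqrt{1+T^2})$. The criteria follow from theorems \ref{thcomp} and \ref{thsing}.\qquad$\Box$
\bigskip

{\noindent\bf Proof of corollary \ref{corcases}.}
In case (a) take $t=0$ and $k=1/(1+\varepsilon)$. In case (b) take $t=-\re\zeta/\im\zeta$, so that $\re s+t\im s=0$.

In case (c) let $y\in\Wo(I)$. We have $\int_IS\,d|y|^2\le0$. For bounded $S$ this follows by integration by parts, and in general by truncating $S\in L_2(I)$. Next,
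$$
\int\limits_I\Bigl(\gamma+\int\gamma^2\,dx\Bigr)\,d|y|^2=\|y'\|^2-\|y'-\gamma y\|^2\le\|y'\|^2.
$$
Finally, $\max|y|^2\le2\|y\|\|y'\|$, so Young's inequality gives
$$
\Bigl|\int\limits_I\sigma\,d|y|^2\Bigr|\le2\sqrt2\,C\|y\|^{1/2}\|y'\|^{3/2}\le\frac{1-k_0}2\|y'\|^2+b\|y\|^2,
$$
where $b$ depends only on $C$ and $k_0$. Thus \eqref{eqmain} holds with $k=(1+k_0)/2$.

In case (d) we use the monotone envelope, as in the proof of \cite[Th.~2]{Tum25}. Enlarging the sector, we may assume $\alpha\le0\le\beta$, still with $\beta-\alpha<\pi$. Put $t=\tan\frac{\alpha+\beta}2$. The real-linear function $P(z)=\re z+t\im z$ is non-negative on the sector. On $I=[x_0,x_0+a]$ define the non-decreasing function
$$
S(x)=\esssup_{\xi\in[x_0,x]}P\bigl(s(\xi)+g(\xi)\bigr).
$$
By \eqref{eqsector}, $P(s+g)\le S\le P(s+f)$ almost everywhere on $I$. Hence $\sigma=P(s)-S$ satisfies $|\sigma|\le|P(f)|+|P(g)|$, and we are in case (c) with $k_0=0$.\qquad$\Box$
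\bigskip

For the following class, a sufficient condition for compactness was given in \cite{Tum24}. A variant of the multiplier used there shows that theorems \ref{thcomp} and \ref{thsing} apply to it in full.

\begin{Statement}
\label{stsmooth}
Let $q\in L_{1,loc}(\RR_+)$ be locally absolutely continuous on $[x_0,+\infty)$. Suppose that on this ray $|q|\ge1$, $|\arg q|\le\pi-\varkappa$ and $|q'|\le4\delta\sin(\varkappa/2)|q|^{3/2}$, where $0<\varkappa<\pi$ and $0<\delta<1$. Then \eqref{eqLandau} holds.
\end{Statement}

{\noindent\bf Proof.}
Put $\varphi=\frac12\arg q$ on $[x_0,+\infty)$, and $\varphi=\varphi(x_0)$ on $[0,x_0]$. With $m=\sin(\varkappa/2)$ we have $\cos\varphi\ge m$ and $|\varphi'|\le2\delta m|q|^{1/2}$. For $x\ge x_0$, $\re(e^{-i\varphi}q)=|q|\cos\varphi$. Hence for $y\in\mathscr{D}_0$
\begin{align*}
\re(L_0y,e^{i\varphi}y)&=\re\int e^{-i\varphi}\bigl(|y'|^2+q|y|^2-i\varphi'y'\overline y\bigr)\,dx\\
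&\ge(1-\delta)m\|y'\|^2-\int\limits_0^{x_0}|q||y|^2\,dx.
\end{align*}
The last integral is at most $2\|y\|\|y'\|\int_0^{x_0}|q|\,dx$, and \eqref{eqLandau} follows.\qquad$\Box$

\section{Examples and counterexamples}
\label{secex}

{\noindent\bf Proof of theorem \ref{thexamples}.}
Put
$$
u(x)=1+\frac18\sin x^2,\qquad\gamma=\frac{u'}u,\qquad s_1(x)=\gamma(x)+\int\limits_0^x\gamma^2\,d\xi.
$$
The potential is $u''/u$, so $l(u)=0$. Also $\mathfrak{l}[y]=\|y'-\gamma y\|^2\ge0$, which is \eqref{eqmain} with $k=1$ and $b=t=0$.

We have $|\gamma(x)|\le x/3$ and $\gamma^2(x)\ge x^2\cos^2(x^2)/21$. Fix $a>0$. For $\xi,\eta\in[x,x+a]$ with $\xi-\eta\ge a/2$, it follows that $s_1(\xi)-s_1(\eta)\ge ax^2/84-O(x)$. Thus \eqref{eqT} holds. On the other hand, lemma \ref{lmtest} on the segments $[n,n+1]$ gives an orthonormal sequence $y_n$ with $\|L_0y_n\|\le280$. By lemma \ref{lmext}, no extension has compact resolvent.

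Put $s_2(x)=s_1(x)+ix$. This adds $i$ to the operator and does not decrease $\omega$. So \eqref{eqT} holds and no extension has compact resolvent. For $t\ge\max_I|s_1'|$ the function $\re s_2+t\im s_2$ is non-decreasing on $I$, which gives \eqref{eqmain} with $k=b=0$.

Finally, let $s_3=in$ on the segments $[n+j/n,\,n+j/n+n^{-2}]$ for all integers $n\ge2$ and $0\le j<n$, and let $s_3=0$ elsewhere. The part of $[n,n+1]$ where $s_3\ne0$ has measure $1/n$, so \eqref{eqIsm} fails. Each small segment contributes $1$ to the integral of $|s_3|^2$. For large $x$ the segment $[x,x+a]$ contains at least $ax/2$ of them, and $s_3=0$ on at least half of $[x,x+a]$. Hence $\omega([x,x+a])\ge a^2x/4$. By corollary \ref{corcases}(a), $L_0$ has extensions with compact resolvents.\qquad$\Box$
\bigskip

We illustrate theorem \ref{thsing} with a rapidly oscillating imaginary potential.

\begin{Statement}
\label{stosc}
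Let $s(x)=ix^\alpha\sin x^\beta$ with $0<\alpha\le\beta-1$. Then all resolvents of extensions of $L_0$ are compact, and the $n$-th singular number of each is of exact order $n^{-2\alpha/(\alpha+1)}$.
\end{Statement}

{\noindent\bf Proof.}
For $h\le1$ we have $\omega([x,x+h])\le4h^2(x+1)^{2\alpha}$, so $r(x)\ge(x+1)^{-\alpha}/2$.

Now let $h=4\pi x^{-\alpha}$ with $x$ large. On $[x,x+h]$ the phase $\xi^\beta$ runs through at least two periods, and its derivative changes by a factor of at most $2$. So each of the sets where $\sin\xi^\beta\ge1/2$ and where $\sin\xi^\beta\le-1/2$ has measure at least $h/12$. This gives $\omega([x,x+h])\ge2(h/12)^2x^{2\alpha}>1$.

Thus $r(x)\asymp x^{-\alpha}$ and $\mathscr{N}(\lambda)\asymp\lambda^{(\alpha+1)/(2\alpha)}$ at infinity. It remains to apply corollary \ref{corcases}(a), theorem \ref{thsing} and lemma \ref{lmext}.\qquad$\Box$
\bigskip

The order does not depend on $\beta$, although the amplitude of $q$ grows like $x^{\alpha+\beta-1}$.

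\begin{Note}
Let $\re q\ge0$ and $\int_0^{+\infty}r\,dx<+\infty$, as in statement \ref{stosc} with $\alpha>1$. For any m-accretive extension $L$ of $L_0$, the operator $i(L+1)^{-1}$ is injective, dissipative and, by theorem \ref{thsing}, of trace class. By Lidskii's theorem \cite[Ch.~V, \S2]{GK}, the root vectors of a dissipative trace class operator form a complete system. Hence the root functions of $L$ are complete in $L_2(\RR_+)$.
\end{Note}

\section{Appendix}
\label{secapp}

\begin{Lemma}
\label{lmr}
The function $r$ is measurable and is bounded away from zero on bounded sets. If $r(x)<1$, then $\omega([x,x+r(x)])=1$. If $r(x)\ge h$, then $r\ge h/2$ on $[x,x+h/2]$. Condition \eqref{eqT} is equivalent to $r(x)\to0$ as $x\to+\infty$, and it follows from \eqref{eqSp} for any $p>1/2$.
\end{Lemma}

{\noindent\bf Proof.}
The quantity $\omega(I)$ is continuous in the ends of $I$ and monotone under inclusion, and $\omega(I)\le2|I|\,\|s\|_I^2$. In particular, for $0<h\le1$ the inequalities $r(x)\ge h$ and $\omega([x,x+h])\le1$ are equivalent. This gives the first three assertions and shows that \eqref{eqT} implies $r\to0$.

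Conversely, let $r\to0$. Divide $[x,x+a]$ into $m>a$ equal parts. For large $x$ we have $\omega>1$ on each part. The squares built on these parts do not overlap, so $\omega([x,x+a])>m$. As $m$ is arbitrarily large, \eqref{eqT} holds.

If $r\not\to0$, then for some $h>0$ we have $r\ge h/2$ on infinitely many disjoint segments of length $h/2$. So \eqref{eqSp} fails.\qquad$\Box$
\bigskip

The next lemma is essentially \cite[Lemma 3]{Tum25}. We include a proof for completeness.

\begin{Lemma}
\label{lmext}
If an extension $L$ of $L_0$ has a resolvent, then $\mathscr{D}(\widetilde{L_0})$ has codimension at most $2$ in $\mathscr{D}(L)$. Extensions with compact resolvents exist if and only if the set
$$
\mathscr{Y}=\set{y\in\mathscr{D}_0}{\|L_0y\|+\|y\|\le1}
$$
is precompact in $L_2(\RR_+)$. In that case all resolvents of extensions are compact, and some restriction of $L_M$ extending $L_0$ has compact resolvent.
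\end{Lemma}

{\noindent\bf Proof.}
Let $R=(L-z)^{-1}$ be a resolvent. Then $\widetilde{L_0}-z$ is bounded below, so its range $\mathfrak{M}_z$ is closed. Its orthogonal complement $\ker(\overline L_M-\overline z)$ has dimension at most $2$. This proves the first assertion. If $R$ is compact, then $\mathscr{Y}=R(L_0-z)\mathscr{Y}$ is precompact.

Let $\mathscr{Y}$ be precompact. Then every set bounded in the graph norm of $\widetilde{L_0}$ is precompact. So any resolvent $R$ is compact on $\mathfrak{M}_z$, and hence on $L_2(\RR_+)$.

Moreover, $\widetilde{L_0}$ is bounded below. Otherwise a normalized sequence with $\widetilde{L_0}y_n\to0$ would have a subsequence converging to a non-zero element of $\ker\widetilde{L_0}$, contrary to statement \ref{stbasic}. So $\widetilde{L_0}$ has a compact inverse on its closed range $\mathfrak{M}_0$. By complex conjugation $\overline L_0$ is also bounded below, and therefore its adjoint $L_M$ is surjective. Choose at most two functions $y_j\in\mathscr{D}$ so that the $L_My_j$ form a basis of $\mathfrak{M}_0^\perp$. The restriction of $L_M$ to the sum of $\mathscr{D}(\widetilde{L_0})$ and the span of the $y_j$ is bijective and has a compact inverse.\qquad$\Box$

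\end{document}
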